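\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Spencer's Bound with Adversarial Signs via Shrinking Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spencer's theorem states that vectors in $[-1,1]^m$ can be signed so that their sum has maximum norm $O(\sqrt m)$. We show that this bound survives when an adaptive adversary reveals the vectors one at a time and also chooses their signs, provided that the algorithm may first correct each vector inside a subspace containing all the later ones. Our strategy is deterministic and elementary: it projects in the norm of a diagonal ellipsoid, and doubles a weight whenever a coordinate is in danger. For an arbitrary set of vectors, the value of this game is within logarithmic factors of the smallest width of an enclosing ellipsoid, the quantity that Nikolov and Talwar used to approximate hereditary discrepancy. For the Euclidean ball the value is $\Theta(\log m)$. As an application, we prove the conjectured $O(\sqrt m)$ bound on all signed partial sums for a class of hierarchical sequences of unbounded length. We do not prove that conjecture for arbitrary sequences.
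\end{abstract}

\section{Introduction}

Discrepancy theory asks how accurately a fractional object can be replaced by a discrete one. For an $m\times n$ matrix $A$, the discrepancy is $\min_{z\in\{-1,1\}^n}\|Az\|_\infty$, and the hereditary discrepancy $\herdisc(A)$ is the largest discrepancy of a column submatrix. Nikolov and Talwar~\cite{NT} showed that $\herdisc(A)$ is determined, up to logarithmic factors, by one ellipsoid containing the columns of $A$. Such an ellipsoid is a robust certificate, since it remains valid whichever columns an adversary selects. It is not a sharp one. For entries in $[-1,1]$ it yields $O(\sqrt{m\log m})$, whereas Spencer~\cite{Sp85} and Gluskin~\cite{Gl} proved $O(\sqrt m)$.

The sharper bound is more delicate. If the vectors arrive one at a time from an adaptive adversary, then $m$ rounds already force discrepancy $\Omega(\sqrt{m\log m})$~\cite{Sp94}. Adaptivity also enters a well-known offline problem. The \emph{prefix conjecture}, which goes back to Spencer~\cite{Sp86}, asserts that every sequence $v_1,\dots,v_n\in[-1,1]^m$ has signs with
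\[
\max_{t\le n}\Big\|\sum_{j\le t}\varepsilon_jv_j\Big\|_\infty=O(\sqrt m),
\]
however large $n$ is. A long sequence can list one continuation for every possible outcome of the earlier choices, and so behave like an adaptive opponent. What the signer has in return is that the listed continuations are available for making corrections. This paper isolates that trade-off as a game and solves the game.

\begin{definition}[Correction game]
Let $U\subseteq\R^m$ be bounded. A position is a point $x$ and a linear subspace $F$. Initially $x=0$ and $F=\R^m$. The adversary opens each \emph{round} by naming a vector $v\in U\cap F$. The round then consists of finitely many \emph{moves}, each with three steps.
\begin{enumerate}
\item The adversary replaces $F$ by any subspace of $F$.
\item The player names a vector $a\in v+F$.
\item The adversary names a real number $\xi$, and $x$ becomes $x+\xi a$.
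\end{enumerate}
The numbers named in one round must satisfy $\sum|\xi|\le1$. The value $\val(U)$ is the infimum of all $R$ for which the player can keep $\|x\|_\infty\le R$ throughout every finite play. For a matrix $A$, $\val(A)$ is the value of its set of columns.
\end{definition}

The player knows nothing about later vectors except that they lie in $F$, and has no say in any sign.

\paragraph{Our Results and Techniques.}
Our main result is that Spencer's bound holds in this game.

\begin{theorem}\label{thm:cube}
$\val([-1,1]^m)\le76\sqrt m$. The bound is achieved by a deterministic strategy that solves one least squares problem per move, and fewer than $m$ further ones in the whole play. Every vector $a$ that it names satisfies $\|a\|_\infty\le4\sqrt m$.
\end{theorem}

The order $\sqrt m$ is optimal. Theorem~\ref{thm:cube} contains Spencer's theorem, in a form where an adversary repeatedly selects an uncolored variable and dictates its color (Lemma~\ref{lem:round}).

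For a general set, the value is governed by enclosing ellipsoids. Let $\mu(U)$ be the infimum of $\max_{y\in E}\|y\|_\infty$ over centered ellipsoids $E\supseteq U$, and let $B_p^m$ be the unit ball of $\ell_p^m$.

\begin{theorem}\label{thm:general}
Let $m\ge2$. There is an absolute constant $c>0$ such that every matrix $A$ with $m$ rows satisfies
\[
\frac{c\,\mu(A)}{\log m}\le\frac{\herdisc(A)}2\le\val(A)\le12\,\mu(A)\log_2(4m).
\]
The last inequality is tight up to a constant, even for totally unimodular $A$. Moreover, $\val(B_p^m)=\Theta(\log m)$ for $1\le p\le2$, and $\val(B_p^m)=\Theta_p(m^{1/2-1/p})$ for $2<p\le\infty$.
\end{theorem}

Thus the analogue of the Koml\'os theorem fails in this game by exactly a logarithmic factor, while for every $p>2$ the adversary gains only a constant over the offline problem.

Our application concerns \emph{nested sequences} (Definition~\ref{def:nested}). Such a sequence is the depth-first traversal of a tree. Each node introduces an arbitrary vector of the cube, together with enough vectors to steer inside a subspace that contains the vectors introduced below it. The branching is unrestricted.

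\begin{theorem}\label{thm:prefix}
Every nested sequence in $\R^m$ has a signing whose partial sums all have maximum norm at most $83\sqrt m$. When $m$ is a power of two, there is a nested sequence in $[-1,1]^m$ that requires $\sqrt m/2$.
\end{theorem}

The strategy behind these results keeps a diagonal matrix $H$ and plays the point of $v+F$ that is shortest in the norm of $H$. The matrix $H=I$ would not do: on the columns of a Hadamard matrix the adversary could push one coordinate to $m$. We therefore double $H_{ii}$ whenever coordinate $i$ is in danger, which shrinks the ellipsoid $\{y:y^THy\le1\}$ along that axis.

The analysis rests on the vector $g=\sum\xi Ha$, summed over all past moves. Coordinate by coordinate, $g$ records the motion of $x$. It is also orthogonal to everything that can be played in later rounds. Hence the energy $g^TH^{-1}g$ has no cross terms between rounds, and the signs do not affect our bound on it. Every doubling uses up a definite amount of energy. The total supply is bounded by an ellipsoid that encloses $U$, and since the weights only increase, we may choose that ellipsoid with hindsight.

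\paragraph{Comparison with Related Works.}
Shortest representatives modulo a subspace are the basic step of Babai's nearest plane algorithm~\cite{Bab} and of the Gram--Schmidt walk~\cite{BDGL}. The latter also freezes variables as we do in Lemma~\ref{lem:round}, but it relies on random signs. Reweighting of constraints appears in the deterministic algorithms of Levy, Ramadas and Rothvoss~\cite{LRR}, Bansal, Laddha and Vempala~\cite{BLV}, and Pesenti and Vladu~\cite{PV}. Our quantity $\sum_i\sqrt{H_{ii}}$ is a counterpart of the square root regularizer of~\cite{PV}. Those algorithms see the whole matrix and select their own update. Lemma~\ref{lem:trace} is an elementary relative of the ellipsoid upper bounds in~\cite{NT}, and Lemma~\ref{lem:harmonic} uses the harmonic averaging argument familiar from cup games~\cite{DS}.

For partial sums of general sequences in the cube, B\'ar\'any and Grinberg~\cite{BG} proved the bound $2m-1$, and Banaszczyk~\cite{Ban} proved $O(\sqrt{m\log n})$. Spencer~\cite{Sp86} obtained $O(\sqrt m)$ for $n=m$. Recent algorithmic and online results for sequences of limited length are in~\cite{DJJ,AT}. None of these gives $o(m)$ for nested sequences, whose length is unbounded in terms of $m$.

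After the proof of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL}, the Euclidean form of the prefix problem was settled in~\cite{OAI}. On the other hand, Kintali refuted the prefix version of the Koml\'os conjecture by a recursive construction; see the exposition of Hollom~\cite{Hol}. Vector balancing along the paths of a tree, without corrections, was studied in~\cite{BJMSS}. Our proofs use none of these recent results.

\section{Preliminaries}

For a positive definite matrix $H$ we write $\|a\|_H^2=a^THa$. For a subspace $F$ we write $\dist_H(v,F)=\min_{a\in v+F}\|a\|_H$. The minimizer $a$ is unique, and $a^THf=0$ for all $f\in F$. The distance does not decrease when $F$ shrinks or when a diagonal entry of $H$ grows.

We quote two results. The first is used only for the leftmost inequality of Theorem~\ref{thm:general}, and the second only for Theorem~\ref{thm:prefix}.

\begin{theorem}[\cite{NT}, see also \cite{MNT}]\label{thm:NT}
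Every matrix $A$ with $m\ge2$ rows satisfies $\mu(A)\le C\log m\cdot\herdisc(A)$, where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[\cite{BG}]\label{thm:BG}
Every finite sequence of vectors in $\R^m$ of norm at most $\rho$, in any norm, has a signing whose partial sums have norm at most $2m\rho$.
\end{theorem}

\subsection{Enclosing Ellipsoids}

For $X\succ0$ let $E_X=\{y:y^TX^{-1}y\le1\}$. Then $\max_{y\in E_X}\|y\|_\infty=\max_i\sqrt{X_{ii}}$. For a vector $h$ of positive weights, put $H=\diag(h)$ and define
\[
\Gamma_U(h)=\inf\{\tr(HX):X\succ0,\ U\subseteq E_X\}.
\]
For $s>0$ we write $\|h\|_s=(\sum_ih_i^s)^{1/s}$.

\begin{lemma}\label{lem:gamma}
Every bounded $U$ satisfies $\Gamma_U(h)\le\mu(U)^2\|h\|_1$. If $2<p<\infty$ and $s=p/(2p-2)$, then $\Gamma_{B_p^m}(h)\le\|h\|_s$. The same holds for $p=\infty$ with $s=1/2$.
\end{lemma}

\begin{proof}
The first claim follows from $\tr(HX)\le\|h\|_1\max_iX_{ii}$. For the others, let $q=p/(p-2)$, with $q=1$ if $p=\infty$. Put $W=\sum_ih_i^s$ and $b_i=(h_i^s/W)^{1/q}$. Since $\|b\|_q=1$, H\"older's inequality gives $\sum_ib_iy_i^2\le\|y\|_p^2$. So $B_p^m\subseteq E_X$ for $X=\diag(b)^{-1}$. We have $1-s/q=s$ and $1+1/q=1/s$, and therefore
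\[
\tr(HX)=W^{1/q}\sum_ih_i^{1-s/q}=W^{1/s}.\qedhere
\]
\end{proof}

\subsection{Distances to Subspaces}

\begin{lemma}\label{lem:trace}
Let $F_1\supseteq\dots\supseteq F_n$ be subspaces. Let $v_1,\dots,v_n\in U$ satisfy $v_j\in F_{j-1}$ for $j\ge2$. Then, for every $H=\diag(h)\succ0$,
\[
\sum_{j=1}^n\dist_H(v_j,F_j)^2\le\Gamma_U(h).
\]
\end{lemma}

\begin{proof}
Suppose that $U\subseteq E_X$, and let $b_j$ be the point of $v_j+F_j$ that is shortest in the norm of $X^{-1}$. Then $\|b_j\|_{X^{-1}}\le1$, and $b_j$ is $X^{-1}$-orthogonal to $F_j$. For $l>j$ we have $b_l\in F_j$. So the vectors $X^{-1/2}b_j$ are pairwise orthogonal and have Euclidean norm at most one, which gives $\sum_jb_jb_j^T\preceq X$. The sum in the statement is at most $\sum_jb_j^THb_j\le\tr(HX)$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $H=\diag(h)\succ0$, let $a$ attain $\dist_H(v,F)$, and obtain $H'$ by doubling $h_i$. Then
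\[
\dist_{H'}(v,F)^2\ge\dist_H(v,F)^2+\tfrac12h_ia_i^2.
\]
\end{lemma}

\begin{proof}
For every $f\in F$, orthogonality gives
\[
\|a+f\|_{H'}^2=\|a\|_H^2+\|f\|_H^2+h_i(a_i+f_i)^2\ge\|a\|_H^2+h_i\big(f_i^2+(a_i+f_i)^2\big).
\]
The expression in parentheses is at least $a_i^2/2$.
\end{proof}

\section{Ellipsoid Upper Bounds on the Game}

\subsection{The Strategy}

Fix positive thresholds $c_0\ge c_1\ge\cdots$. The player keeps a vector $g\in\R^m$ and a \emph{level} $k_i$ for each coordinate. All of these start at zero. The current weights are $h_i=2^{k_i}$, and $H=\diag(h)$. In each move, once the adversary has named $F$, the player proceeds as follows.
\begin{enumerate}
\item Compute the point $a\in v+F$ that minimizes $\|a\|_H$.
\item If $|g_i|>h_ic_{k_i}$ for some $i$, increase that $k_i$ by one and return to step 1. Call this a \emph{doubling of the first kind}.
\item If $|a_i|>c_{k_i}$ for some $i$, increase that $k_i$ by one and return to step 1. Call this a \emph{doubling of the second kind}.
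\item Play $a$. When the adversary has named $\xi$, replace $g$ by $g+\xi Ha$.
\end{enumerate}
We say that a doubling is \emph{at level $k$} if it changes a level from $k$ to $k+1$. Termination of the loop is part of Lemma~\ref{lem:master}. The next two lemmas hold at every moment of the play, including moments inside the loop.

\begin{lemma}\label{lem:displace}
For every coordinate $i$, we have $|x_i|\le3\sum_{k=0}^{k_i}c_k$.
\end{lemma}

\begin{proof}
Fix $k$. The moves played while $k_i=k$ are consecutive. During them, $g_i$ changes by exactly $2^k$ times the change in $x_i$. Just before each of these moves, $|g_i|\le2^kc_k$ and $|a_i|\le c_k$. So $|g_i|\le2^kc_k$ before the first of them, and $|g_i|\le2\cdot2^kc_k$ after the last. Hence together they change $x_i$ by at most $3c_k$. Sum over $k$.
\end{proof}

The following lemma is the heart of the argument.

\begin{lemma}\label{lem:charge}
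Charge $2^kc_k^2$ for each doubling at level $k$. The total charge so far is at most $4\Gamma_U(h)$, where $h$ is the current weight vector.
\end{lemma}

\begin{proof}
Let $v_j$ be the vector of round $j$. During this round, the quantity $\dist_H(v_j,F)^2$ never decreases. Let $\delta_j$ be its latest value in that round, and let $F_j$ be the latest subspace of that round. The weights only increase, so $\delta_j\le\dist_H(v_j,F_j)^2$ for the current $H$. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:supply}
\sum_j\delta_j\le\Gamma_U(h).
\end{equation}

\emph{Doublings of the second kind.} By Lemma~\ref{lem:double}, such a doubling at level $k$ raises $\dist_H(v_j,F)^2$ by at least $2^kc_k^2/2$. These doublings therefore have total charge at most $2\sum_j\delta_j$.

\emph{Doublings of the first kind.} Consider the energy
\[
\Psi=\sum_ig_i^2/h_i.
\]
It starts at zero and is never negative. No doubling increases it, and a doubling of the first kind at level $k$ lowers it by $g_i^2/2^{k+1}\ge2^kc_k^2/2$. A move raises it by
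\[
2\xi\,g^Ta+\xi^2\|a\|_H^2.
\]
Index the earlier moves by $l$, with data $F^{(l)},H^{(l)},a^{(l)},\xi^{(l)}$. Then $g=\sum_l\xi^{(l)}H^{(l)}a^{(l)}$, and $H^{(l)}a^{(l)}$ is orthogonal to $F^{(l)}$. Suppose that the present move belongs to round $j$. There are two cases.
\begin{itemize}
\item If move $l$ belongs to an earlier round, then $v_j\in F^{(l)}$ and $F\subseteq F^{(l)}$. So $a\in F^{(l)}$, and $(H^{(l)}a^{(l)})^Ta=0$.
\item If move $l$ belongs to round $j$, then $a-a^{(l)}\in F^{(l)}$. So $(H^{(l)}a^{(l)})^Ta=\|a^{(l)}\|_{H^{(l)}}^2$, which lies in $[0,\delta_j]$.
\end{itemize}
Also $\|a\|_H^2\le\delta_j$. Thus the moves of round $j$ raise $\Psi$ by at most $\delta_j(\sum|\xi|)^2\le\delta_j$ in total. It follows that the doublings of the first kind also have total charge at most $2\sum_j\delta_j$. Now apply \eqref{eq:supply}.
\end{proof}

\subsection{Choosing the Thresholds}

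\begin{lemma}\label{lem:master}
Let $1/2\le s\le1$ and $\lambda>0$, and suppose that $\Gamma_U(h)\le\lambda^2\|h\|_s$ for all positive $h$. Set
\[
c_k=4\lambda\,m^{(1-s)/(2s)}\,2^{-k(1-s)/2}.
\]
Then the sum $T$ of $2^{ks}$ over all doublings, where $k$ is the level of the doubling, stays below $m$. In particular there are fewer than $m$ doublings, and the strategy is well defined. It guarantees
\[
\|x\|_\infty\le\frac{12\lambda\,m^{(1-s)/(2s)}}{1-2^{-(1-s)/2}}\quad\text{if }s<1,
\qquad
\|x\|_\infty\le12\lambda\log_2(4m)\quad\text{if }s=1.
\]
\end{lemma}

\begin{proof}
At all times $\sum_ih_i^s=m+(2^s-1)T$. Suppose that some doubling is the first to make $T\ge m$. Before it, $\sum_ih_i^s<2^sm$. A doubling multiplies this sum by at most $2^s$, so afterwards $\sum_ih_i^s<4^sm$. That is, $\|h\|_s<4m^{1/s}$.

On the other hand, $2^kc_k^2=16\lambda^2m^{1/s-1}2^{ks}$. Lemma~\ref{lem:charge} therefore gives
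\[
16\lambda^2m^{1/s}\le16\lambda^2m^{1/s-1}T\le4\lambda^2\|h\|_s<16\lambda^2m^{1/s},
\]
a contradiction. So $T<m$ throughout.

For $s<1$, the bound on $x$ follows from Lemma~\ref{lem:displace} by summing a geometric series. For $s=1$, every threshold equals $4\lambda$, and a doubling at level $k$ requires $2^k<m$. So each coordinate visits at most $2+\log_2m$ levels, and Lemma~\ref{lem:displace} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By Lemma~\ref{lem:gamma}, we may apply Lemma~\ref{lem:master} with $s=1/2$ and $\lambda=1$. The resulting bound is $12\sqrt m/(1-2^{-1/4})<76\sqrt m$. Every vector played satisfies $\|a\|_\infty\le c_0=4\sqrt m$. Step 1 is executed once per move and once more per doubling.
\end{proof}

\section{Lower Bounds on the Game}

\subsection{Rounding with Dictated Colors}

A strategy for the game is also a rounding algorithm. Given $z\in[-1,1]^n$, call an index $j$ \emph{free} if $|z_j|<1$.

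\begin{lemma}\label{lem:round}
Suppose that the player can guarantee $\|x\|_\infty\le R$ on the columns of $A$. Then any $y\in[-1,1]^n$ can be rounded to $z\in\{-1,1\}^n$ with $\|A(z-y)\|_\infty\le2R$. Moreover, the rounding proceeds in rounds. In each round an adversary selects any free index $j$ and any sign $\sigma$, and the round ends with $z_j=\sigma$. In particular, $\herdisc(A)\le2\val(A)$.
\end{lemma}

\begin{proof}
Start with $z=y$. When $j$ and $\sigma$ are selected, open a round of the game with the column $v=A_j$. While $j$ is free, make the following move. Let $F$ be the span of the columns $A_l$ with $l\ne j$ free. The player names a vector $a=A(e_j+u)$, where $u$ is supported on those indices $l$. Let $t>0$ be maximal such that $z+2\sigma t(e_j+u)\in[-1,1]^n$. Replace $z$ by this point, and name $\xi=\sigma t$.

Each move makes at least one more index non-free, and non-free coordinates never change again. So the process ends, and the subspaces decrease. The column $A_j$ lies in the subspace at the start of its round, because $j$ was free and unselected in all earlier moves. Within the round, $z_j$ travels monotonically to $\sigma$, so $\sum|\xi|\le1$. The play is therefore legal, and $A(z-y)=2x$ throughout. For the last claim, take $y=0$ and use any column submatrix.
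\end{proof}

Together with Theorem~\ref{thm:cube}, this gives discrepancy at most $152\sqrt m$ for every matrix in $[-1,1]^{m\times n}$.

\subsection{A Logarithmic Lower Bound}

\begin{lemma}\label{lem:harmonic}
Let $U=\{e_l-e_j:l\ne j\}\subseteq\R^m$. Then $\val(U)\ge\ln m$.
\end{lemma}

\begin{proof}
For $S\subseteq[m]$, let $F(S)$ consist of the vectors that are supported on $S$ and have coordinate sum zero. The adversary starts with $S=[m]$. While $r=|S|\ge2$, it selects $j\in S$ with $x_j$ smallest, and any $l\in S\setminus\{j\}$. It plays a round of one move, with $v=e_l-e_j\in F(S)$, new subspace $F(S\setminus\{j\})$, and $\xi=1$. Then it deletes $j$ from $S$.

Deleting a smallest coordinate does not lower the average of $x$ over $S$. Whichever $a$ the player names, the coordinates of $a$ on $S\setminus\{j\}$ sum to one. So the average rises by at least $1/(r-1)$. The last remaining coordinate is at least $1+\frac12+\dots+\frac1{m-1}\ge\ln m$.
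\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The three inequalities follow, in order, from Theorem~\ref{thm:NT}, from Lemma~\ref{lem:round}, and from Lemmas~\ref{lem:gamma} and~\ref{lem:master} with $s=1$. The vectors of Lemma~\ref{lem:harmonic} are the columns of the incidence matrix of a directed graph. This matrix is totally unimodular and has $\mu\le\sqrt2$, which proves tightness.

Let $1\le p\le2$. Then $B_p^m$ contains these vectors scaled by $1/2$, and $\mu(B_p^m)\le1$. So $\val(B_p^m)=\Theta(\log m)$.

Let $p>2$. For the exponent $s$ of Lemma~\ref{lem:gamma} we have $(1-s)/(2s)=1/2-1/p$, so Lemma~\ref{lem:master} gives the upper bound. For the lower bound, take a Hadamard matrix of order $r$, where $r$ is a power of two with $m/2<r\le m$. Its discrepancy is at least $\sqrt r$. Scale it by $r^{-1/p}$, pad it with zero rows, and apply Lemma~\ref{lem:round}.
\end{proof}

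\section{A Consequence for Partial Sums}

All distances in this section are in the maximum norm. We say that a list of vectors \emph{reaches $a$ with accuracy $\eta$} if it has a signing whose total is within $\eta$ of $a$, and whose partial sums are all within $2\sqrt m$ of the segment $[0,a]$.

\begin{definition}\label{def:nested}
Take a finite rooted ordered tree of depth $D\ge1$, and put $\eta=1/(mD)$. The root carries the subspace $\R^m$. Every other node $w$, with parent $w'$, carries:
\begin{itemize}
\item a vector $v_w\in F_{w'}\cap[-1,1]^m$ and a subspace $F_w\subseteq F_{w'}$;
\item an opening list $O_w$ and a closing list $C_w$, each of which reaches, with accuracy $\eta$, every $a\in v_w+F_w$ with $\|a\|_\infty\le4\sqrt m$.
\end{itemize}
Traverse the tree depth-first, writing $O_w$ on entering $w$ and $C_w$ on leaving it. The resulting sequence is called \emph{nested}.
\end{definition}

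Suitable lists exist for all $v_w$ and $F_w$. Choose a basis $b_1,\dots,b_r$ of $F_w$ with $\|b_l\|_\infty\le\eta/(4m)$. The \emph{standard list} is $v_w$ followed by $N$ repetitions of $b_1,\dots,b_r$. Here $N$ is large enough that every relevant $a$ equals $v_w+\sum_l\alpha_lb_l$ with all $|\alpha_l|\le N$. To reach $a$, give $v_w$ a plus sign. Then choose signs greedily, so that after $t$ repetitions the signed count of $b_l$ is within one of $t\alpha_l/N$. The total is within $\eta/4$ of $a$, and the partial sums are within $1+\eta/2$ of $[0,a]$.

A standard list remains suitable after arbitrary perturbations whose norms sum to at most $\eta/2$. These perturbations need not lie in $F_w$, and over a large tree they can add up to any amount. To cancel them we will need the signs of the nodes, which is why it matters that the strategy of Theorem~\ref{thm:cube} does not use the signs.

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
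We assign to every non-root node a vector $a_w$ and a sign $\sigma_w$, one depth at a time. Suppose that all nodes of depth less than $j$ have been treated, and let $w$ have depth $j$.

The path from the root to $w$ defines a legal play of the game, with one move per round. At a node $u$ the adversary names $v_u$ and $F_u$, and at each proper ancestor $u$ of $w$ it names $\xi=\sigma_u$. Let $x_w$ be the position at the start of the round of $w$. Let $a_w$ be the vector that the strategy of Theorem~\ref{thm:cube} names in that round. It does not depend on $\sigma_w$, and $\|a_w\|_\infty\le4\sqrt m$. Since any $\xi\in[-1,1]$ is a legal reply,
\begin{equation}\label{eq:segment}
\|x_w+\xi a_w\|_\infty\le76\sqrt m\qquad\text{for all }|\xi|\le1.
\end{equation}

Fix signings of $O_w$ and $C_w$ that reach $a_w$. Let $\rho_w$ be the total of the first minus the total of the second, so that $\|\rho_w\|_\infty\le2\eta$. The vectors $\rho_w$ are now known for all nodes of depth $j$. List them in the order of the traversal. By Theorem~\ref{thm:BG}, choose the signs $\sigma_w$ so that all partial sums of the vectors $\sigma_w\rho_w$ have norm at most $4m\eta$. Finally, multiply the chosen signing of $O_w$ by $\sigma_w$, and that of $C_w$ by $-\sigma_w$.

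Consider a partial sum of the whole sequence that ends in $O_w$ or in $C_w$. It has two parts.
\begin{itemize}
\item Each node $u$ that has already been left contributes $\sigma_u\rho_u$. At each depth, these nodes form an initial segment in the order of the traversal. Their total therefore has norm at most $D\cdot4m\eta=4$.
\item The remaining terms come from the opening lists of the proper ancestors of $w$, and from the lists of $w$ itself. Their sum is within $D\eta+2\sqrt m$ of $x_w+\xi a_w$ for some $|\xi|\le1$.
\end{itemize}
By \eqref{eq:segment}, the partial sum has norm at most $78\sqrt m+5\le83\sqrt m$.

For the lower bound, let $u_1,\dots,u_m$ be the columns of a Hadamard matrix. Take a binary tree of depth $m$ with unperturbed standard lists. Every node of depth $j$ carries the subspace spanned by $u_{j+1},\dots,u_m$. A left child of depth $j$ carries the vector $0$, and a right child carries $u_j$.

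Fix any signing, and expand the partial sums in the basis $u_1,\dots,u_m$. The coefficient of $u_j$ is constant between the opening and closing lists of a node of depth $j$. For two siblings, these constants differ by exactly one. So we can descend from the root to a leaf, always entering a child whose constant has absolute value at least $1/2$. After the opening list of that leaf, all $m$ coefficients have absolute value at least $1/2$. The partial sum then has Euclidean norm at least $m/2$, and hence maximum norm at least $\sqrt m/2$.
\end{proof}

\section{Conclusion}

A single enclosing ellipsoid loses a logarithmic factor on the cube. We have shown that a monotone sequence of diagonal ellipsoids removes the loss, even when the vectors and their signs are both chosen by an adaptive adversary. The same strategy gives the right order for every $\ell_p$ ball.

This falls short of the prefix conjecture. In a nested sequence, corrections can be made at once, and inside subspaces that decrease along each branch. In a general sequence a correction may take a long time to carry out, the available subspace may drift, and overlapping partial sums may call for different corrections. The exact orthogonality used in Lemma~\ref{lem:charge} is then lost. Finding a substitute for it is the main question that we leave open.

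\begin{thebibliography}{BJMSS22}\small

\bibitem[AT26]{AT} D.~J. Altschuler and K.~Tikhomirov. Online Beck--Fiala down to logarithmic sparsity. arXiv:2607.14238, 2026.

\bibitem[Bab86]{Bab} L.~Babai. On Lov\'asz' lattice reduction and the nearest lattice point problem. \emph{Combinatorica}, 6:1--13, 1986.

\bibitem[Ban12]{Ban} W.~Banaszczyk. On series of signed vectors and their rearrangements. \emph{Random Structures \& Algorithms}, 40:301--316, 2012.

\bibitem[BDGL18]{BDGL} N.~Bansal, D.~Dadush, S.~Garg and S.~Lovett. The Gram--Schmidt walk: a cure for the Banaszczyk blues. In \emph{STOC}, 2018.

\bibitem[BG81]{BG} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41:1--9, 1981.

\bibitem[BJMSS22]{BJMSS} N.~Bansal, H.~Jiang, R.~Meka, S.~Singla and M.~Sinha. Prefix discrepancy, smoothed analysis, and combinatorial vector balancing. In \emph{ITCS}, 2022.

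\bibitem[BLV22]{BLV} N.~Bansal, A.~Laddha and S.~Vempala. A unified approach to discrepancy minimization. In \emph{APPROX/RANDOM}, 2022.

\bibitem[DJJ26]{DJJ} K.~Dutta, A.~V. Jha and H.~Jiang. Near-optimal constructive bounds for $\ell_2$ prefix discrepancy and Steinitz problems via affine spectral independence. arXiv:2604.13355, 2026.

\bibitem[DS87]{DS} P.~Dietz and D.~Sleator. Two algorithms for maintaining order in a list. In \emph{STOC}, 1987.

\bibitem[GFL26]{GFL} S.~Guo, E.~X. Fang and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

\bibitem[Glu89]{Gl} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Mathematics of the USSR-Sbornik}, 64:85--96, 1989.

\bibitem[Hol26]{Hol} L.~Hollom. Proving the Koml\'os conjecture slowly. arXiv:2611.03427, 2026.

\bibitem[LRR17]{LRR} A.~Levy, H.~Ramadas and T.~Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. In \emph{IPCO}, 2017.

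\bibitem[MNT20]{MNT} J.~Matou\v{s}ek, A.~Nikolov and K.~Talwar. Factorization norms and hereditary discrepancy. \emph{International Mathematics Research Notices}, 2020(3):751--780.

\bibitem[NT15]{NT} A.~Nikolov and K.~Talwar. Approximating hereditary discrepancy via small width ellipsoids. In \emph{SODA}, 2015.

\bibitem[Ope26]{OAI} OpenAI. The Euclidean Steinitz--Bergstr\"om theorem. Preprint, github.com/openai/math, 2026.

\bibitem[PV23]{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. In \emph{SODA}, 2023.

\bibitem[Spe85]{Sp85} J.~Spencer. Six standard deviations suffice. \emph{Transactions of the American Mathematical Society}, 289:679--706, 1985.

\bibitem[Spe86]{Sp86} J.~Spencer. Balancing vectors in the max norm. \emph{Combinatorica}, 6:55--65, 1986.

\bibitem[Spe94]{Sp94} J.~Spencer. \emph{Ten Lectures on the Probabilistic Method}. SIAM, second edition, 1994.

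\end{thebibliography}
\end{document}
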